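\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Pro}{{\mathbb{P}}}
\newcommand{\Real}{{\mathbb{R}}}
\newcommand{\Com}{{\mathbb{C}}}
\newcommand{\Fl}{{\mathrm{Fl}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\ab}{{\mathbf{a}}}
\newcommand{\bb}{{\mathbf{b}}}
\newcommand{\fb}{{\mathbf{f}}}
\newcommand{\gb}{{\mathbf{g}}}
\newcommand{\qb}{{\mathbf{q}}}
\newcommand{\ub}{{\mathbf{u}}}
\newcommand{\vb}{{\mathbf{v}}}
\newcommand{\wb}{{\mathbf{w}}}
\newcommand{\Oc}{{\mathcal{O}}}
\newcommand{\Ec}{{\mathcal{E}}}
\newcommand{\Lc}{{\mathcal{L}}}
\newcommand{\Tc}{{\mathcal{T}}}

\begin{document}
\title{On the minimum rank forcing complex flats with few points}
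\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of a complex projective space. A flat of rank $k$ spanned by $A$ is elementary if it contains exactly $k$ points of $A$, and it is ordinary if all but one of its points of $A$ lie in a flat of rank $k-1$. We prove two Sylvester-Gallai type theorems. The first one says that $A$ has an elementary flat of rank $k$ whenever
\begin{equation*}
\rk A\geq 3(k-1)+1.
\end{equation*}
This bound is optimal for every $k\geq 2$, and it settles a conjecture of Geelen and Kroeker, who obtained the bound $4^{k-1}$. The second one says that $A$ has an ordinary plane whenever $\rk A\geq 5$. This is the first case beyond Kelly's theorem of the conjectured complex analogue of Hansen's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $V$ is a finite-dimensional vector space over $\Com$, and $\Pro(V)$ is the set of its one-dimensional subspaces, which we call \emph{points}. For $S\subseteq\Pro(V)$, we let $\spn{S}$ be the subspace generated by the points of $S$, and we call $\rk S:=\dim\spn{S}$ the \emph{rank} of $S$. Thus the rank exceeds the projective dimension by one.

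Let $A\subseteq\Pro(V)$ be finite. A \emph{flat of $A$} is a subset $F$ of $A$ which contains every point of $A$ lying in $\spn{F}$. The flats of rank $2$ and $3$ are the \emph{lines} and the \emph{planes} of $A$. A flat of rank $k$ is \emph{elementary} if it has exactly $k$ points, and it is \emph{ordinary} if it is the union of a flat of rank $k-1$ and a single point. We write
\begin{align*}
\Ec_k(A)&:=\{F:\;F\text{ is an elementary flat of $A$ of rank $k$}\},\\
\Oc_k(A)&:=\{F:\;F\text{ is an ordinary flat of $A$ of rank $k$}\}.
\end{align*}
In particular, $\Ec_2(A)=\Oc_2(A)$ is the family of lines with two points. The same definitions make sense in real projective spaces.

According to the Sylvester-Gallai theorem, a finite real set of rank at least $3$ has an ordinary line. T. Motzkin \cite{Mo} showed that rank $4$ forces an ordinary plane, and S. Hansen extended this to all ranks.

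\begin{thm}
\label{R1}
Let $k\geq 2$ and let $A$ be a finite subset of a real projective space. If $\rk A\geq k+1$, then $\Oc_k(A)\neq\emptyset$.
\end{thm}
\begin{proof}
See \cite{Ha}.
\end{proof}

From this, W. Bonnice and M. Edelstein obtained the exact rank which forces an elementary flat over $\Real$.

\begin{thm}
\label{R2}
Let $k\geq 2$ and let $A$ be a finite subset of a real projective space. If $\rk A\geq 2(k-1)+1$, then $\Ec_k(A)\neq\emptyset$.
\end{thm}
\begin{proof}
See \cite[Thm. 2.1]{BE}.
\end{proof}

Both theorems fail over $\Com$, because the nine inflection points of a smooth plane cubic have no ordinary line. Answering a question of J.-P. Serre, L. M. Kelly showed that one more dimension is enough when $k=2$.

\begin{thm}
\label{R3}
Let $A\subseteq\Pro(V)$ be finite. If $\rk A\geq 4$, then $\Ec_2(A)\neq\emptyset$.
\end{thm}
\begin{proof}
See \cite{Ke}.
\end{proof}

Other proofs of Theorem \ref{R3} appear in \cite{DSW}, \cite{EPS}, and recent quantitative versions appear in \cite{KL}. Flats of higher rank over $\Com$ were studied with design matrices in \cite{BDWY}, \cite{DSW}. The best bounds in the literature known to us are due to J. Geelen and M. E. Kroeker.

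\begin{thm}
\label{R4}
Let $k\geq 2$ and let $A\subseteq\Pro(V)$ be finite.
\begin{enumerate}
\item[i)] If $\rk A\geq 4^{k-1}$, then $\Ec_k(A)\neq\emptyset$.
\item[ii)] If $\rk A\geq 4(k-1)$, then $\Oc_k(A)\neq\emptyset$.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite{GK}.
\end{proof}

In the same paper they made two conjectures, the second of which implies the first.

\begin{con}
\label{R5}
Let $k\geq 2$ and let $A\subseteq\Pro(V)$ be finite. If $\rk A\geq 3(k-1)+1$, then $\Ec_k(A)\neq\emptyset$.
\end{con}

\begin{con}
\label{R6}
Let $k\geq 2$ and let $A\subseteq\Pro(V)$ be finite. If $\rk A\geq k+2$, then $\Oc_k(A)\neq\emptyset$.
\end{con}

Our first main result is that Conjecture \ref{R5} is true.

\begin{thm}
\label{R7}
Let $k\geq 2$. Every finite set $A\subseteq\Pro(V)$ with
\begin{equation*}
\rk A\geq 3(k-1)+1
\end{equation*}
has an elementary flat of rank $k$.
\end{thm}

Equivalently, a finite set which spans the complex projective space of dimension $3e$ spans an $e$-dimensional subspace containing exactly $e+1$ of its points. The proof uses none of the theorems above, so for $k=2$ it gives another proof of Kelly's theorem. The bound cannot be lowered, as Geelen and Kroeker observed; we include their example for completeness.

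\begin{thm}
\label{R8}
For each $k\geq 2$, there is a set $A\subseteq\Pro(\Com^{3(k-1)})$ of $9(k-1)$ points such that
\begin{enumerate}
\item[i)] $\rk A=3(k-1)$.
\item[ii)] $\Ec_k(A)=\emptyset$.
\end{enumerate}
\end{thm}

N. Saxena and C. Seshadhri \cite{SS} denote by $\mathrm{SG}_k(\mathbb{F},m)$ the largest rank of a set of at most $m$ points over a field $\mathbb{F}$ with no elementary flat of rank $k$. In their notation, the last two theorems say that
\begin{equation*}
\mathrm{SG}_k(\Com,m)=3(k-1)\qquad\text{for all }m\geq 9(k-1).
\end{equation*}
Theorem \ref{R7} is deduced from a structural statement. If a flat cannot be enlarged by a single point, then it has a complement in which the two real theorems hold.

\begin{thm}
\label{R9}
Let $A\subseteq\Pro(V)$ be finite and let $G\neq A$ be a flat of $A$. Assume that there is no $a\in A\setminus G$ for which $G\cup\{a\}$ is a flat of $A$. Then $A$ has a flat $D$ with $\spn{A}=\spn{G}\oplus\spn{D}$ such that the following holds for all $B\subseteq D$ and $k\geq 2$.
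\begin{enumerate}
\item[i)] If $\rk B\geq k+1$, then $\Oc_k(B)\neq\emptyset$.
\item[ii)] If $\rk B\geq 2(k-1)+1$, then $\Ec_k(B)\neq\emptyset$.
\end{enumerate}
\end{thm}

Our second main result is a complex version of Motzkin's theorem.

\begin{thm}
\label{R10}
Every finite set $A\subseteq\Pro(V)$ with $\rk A\geq 5$ has an ordinary plane.
\end{thm}

This is the case $k=3$ of Conjecture \ref{R6}; Theorem \ref{R4} requires rank $8$ for the same conclusion. We do not prove Conjecture \ref{R6} for $k\geq 4$. Every finitely generated field of characteristic zero embeds in $\Com$, so Theorems \ref{R7}, \ref{R9} and \ref{R10} hold over all fields of characteristic zero.

Part of our argument resembles the method which M. Huicochea \cite{Hu} used to find real curves containing few points; see also \cite{BVZ}, \cite{CZ} for conics and cubics. There one chooses a flat of codimension three so that the hyperprojection centered in it has controlled fibres, and one then applies a Sylvester-Gallai theorem in the image plane. Two things go wrong in our setting: the planar theorem is false over $\Com$, and there is no B\'ezout bound for the fibres. We deal with them as follows.

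\begin{enumerate}
\item[i)] We call a set \emph{positive} if, after suitably choosing vectors for its points, there is one vector whose coordinates have positive real part in every basis of the set. Subsets and hyperprojections of positive sets are positive.

\item[ii)] If $G$ is as in Theorem \ref{R9}, then each fibre of the hyperprojection centered in $G$ has at least two points. We choose a complementary flat $D$ which minimizes a generic real linear function. Replacing a point of $D$ by another point of its fibre must increase this function, and the resulting inequalities say that $D$ is positive.

\item[iii)] A positive set of rank $3$ can be projected to the Riemann sphere so that each line with three points gives a circle with all the other points on one side. By Euler's formula, it follows that all points of the set, with at most one exception, lie on ordinary lines. This is the planar theorem that we use.

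\item[iv)] For a positive set of higher rank, we take a smallest fibre among all hyperprojections to a line. If it has two points, then we choose a hyperprojection to a plane which separates them. One of the two images lies on an ordinary line, and this produces a smaller fibre. Hence Hansen's theorem holds for positive sets.

\item[v)] Finally, let $G$ be a maximal elementary flat. Either $\rk G\geq k$, or the complement $D$ has rank at least $2(k-1)+1$. This gives Theorem \ref{R7}. A relative version of ii) gives Theorem \ref{R10}.
\end{enumerate}

Some of these ingredients have precedents. The choice of an extreme flat goes back to the projective proofs of the Sylvester-Gallai theorem and to \cite{Ha}. Over $\Com$, exchange inequalities for an extremal simplex were used by N. Elkies, L. M. Pretorius and K. J. Swanepoel \cite{EPS}. Ordering by real parts and the planarity of an auxiliary graph were used by A. Cohen \cite{Co} for points on concurrent complex lines. The relation between empty circles and facets of inscribed polytopes is classical, see \cite{Br}.

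Section 2 contains the notation and a lemma about circles. In Section 3 we define positive sets and show how to find them inside an arbitrary set. In Section 4 we prove the planar theorem for positive sets and lift it to higher rank. The results stated above are proven in Section 5.

\section{Preliminaries}
Let $A\subseteq\Pro(V)$ be finite. For $S\subseteq A$, we denote by $\Fl_A(S)$ the set of points of $A$ lying in $\spn{S}$; it is the smallest flat of $A$ containing $S$. A \emph{basis} of $A$ is a subset $T$ of $A$ with $|T|=\rk T=\rk A$. The empty set and all singletons are flats.

\begin{rem}
\label{R11}
Let $A\subseteq\Pro(V)$ be finite.
\begin{enumerate}
\item[i)] If $D$ is a flat of $A$, then the flats of $D$ are the flats of $A$ contained in $D$. Hence $\Ec_k(D)\subseteq\Ec_k(A)$ and $\Oc_k(D)\subseteq\Oc_k(A)$.
\item[ii)] Every subset of an elementary flat is an elementary flat.
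\item[iii)] Let $E\subseteq G$ be flats and let $a\in A\setminus G$. If $G\cup\{a\}$ is a flat, then $E\cup\{a\}$ is a flat of rank $\rk E+1$.
\item[iv)] Let $L$ and $L'$ be distinct lines through $p\in A$ such that $L\cup L'$ is a plane which is not ordinary. Then $|L|,|L'|\geq 3$, and every point of $L\setminus\{p\}$ lies on at least two ordinary lines contained in $L\cup L'$.
\end{enumerate}
\end{rem}

The first two facts are immediate. For iii), note that $\Fl_A(E\cup\{a\})\subseteq G\cup\{a\}$ and $\spn{E\cup\{a\}}\cap\spn{G}=\spn{E}$. In iv), if one of the lines had only two points, then the plane would be ordinary. Moreover, the line through $b\in L\setminus\{p\}$ and $b'\in L'\setminus\{p\}$ meets $L$ only in $b$ and $L'$ only in $b'$, so it is $\{b,b'\}$.

For $F\subseteq\Pro(V)$, the \emph{hyperprojection centered in $F$} is the map
\begin{equation*}
\pi_F:\Pro(V)\setminus\Pro(\spn{F})\longrightarrow\Pro(V/\spn{F})
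\end{equation*}
induced by the quotient map. In particular, $\pi_\emptyset$ is the identity. The usual correspondence between the subspaces of $V/\spn{F}$ and the subspaces of $V$ containing $\spn{F}$ gives the following.

\begin{rem}
\label{R12}
Let $F$ be a flat of a finite set $A\subseteq\Pro(V)$.
\begin{enumerate}
\item[i)] The fibre of $\pi_F|_{A\setminus F}$ through $a\in A\setminus F$ is $\Fl_A(F\cup\{a\})\setminus F$.
\item[ii)] The map $H\mapsto\pi_F(H\setminus F)$ is a bijection from the flats of $A$ containing $F$ to the flats of $\pi_F(A\setminus F)$, and it lowers the rank by $\rk F$. The flat $H$ is the union of $F$ and the fibres over $\pi_F(H\setminus F)$.
\end{enumerate}
\end{rem}

A choice of projective coordinate identifies a complex projective line with the Riemann sphere $\Com\cup\{\infty\}$. Three distinct points lie on a unique circle, and this circle bounds two open discs. These notions do not depend on the coordinate, since M\"obius transformations preserve circles.

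\begin{lem}
\label{R13}
Let $X$ be a finite subset of the Riemann sphere with $|X|\geq 4$, and let $\Lc$ be a family of three-element subsets of $X$ with the following properties.
\begin{enumerate}
\item[i)] Two distinct members of $\Lc$ have at most one common point.
\item[ii)] For each $L\in\Lc$, the set $X\setminus L$ is contained in one of the two open discs bounded by the circle through $L$.
\item[iii)] Some point $p\in X$ belongs to at most one member of $\Lc$.
\end{enumerate}
Then $|\Lc|\leq|X|-3$.
\end{lem}
\begin{proof}
We may assume that $\Lc\neq\emptyset$. By stereographic projection, we regard $X$ as a subset of the unit sphere of $\Real^3$, so that circles are plane sections. Let $Q$ be the convex hull of $X$. Every point of $X$ is a vertex of $Q$. By ii), the polytope $Q$ is three-dimensional and each $L\in\Lc$ is the vertex set of a triangular facet. By i), these facets have $3|\Lc|$ distinct edges. By iii), at most two of these edges contain $p$. Every vertex of $Q$ lies on at least three edges, so $Q$ has at least one further edge. Euler's formula now gives
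\begin{equation*}
3|\Lc|+1\leq 3|X|-6,
\end{equation*}
and the claim follows because $|\Lc|$ is an integer.
\end{proof}

\section{Positive sets}
Let $B\subseteq\Pro(V)$ be finite. A \emph{lifting} of $B$ is a choice of a nonzero vector $\bb\in b$ for each $b\in B$. Given a lifting, a vector $\wb\in\spn{B}$ and a basis $T$ of $B$, we define the coordinates $x_{T,b}(\wb)\in\Com$ by
\begin{equation*}
\wb=\sum_{b\in T}x_{T,b}(\wb)\,\bb.
\end{equation*}
We say that $B$ is \emph{positive} if there are a lifting of $B$ and a vector $\wb\in\spn{B}$ such that
\begin{equation}
\label{E1}
\re x_{T,b}(\wb)>0\qquad\text{for every basis $T$ of $B$ and every $b\in T$.}
\end{equation}
The aim of this section is Lemma \ref{R16}, which produces positive sets. We begin with a criterion for a hyperprojection to be positive.

\begin{lem}
\label{R14}
Let $D\subseteq\Pro(V)$ be a finite set with a lifting, let $\wb\in\spn{D}$, let $F$ be a flat of $D$ and let $C\subseteq D\setminus F$. Assume that $\re x_{T,b}(\wb)>0$ whenever $T$ is a basis of $D$ containing a basis of $F$ and $b\in T\cap C$. Then $\pi_F(C)$ is positive.
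\end{lem}
\begin{proof}
Keeping only one point of $C$ in each fibre, we may assume that $\pi_F$ is injective on $C$. Then the classes modulo $\spn{F}$ of the vectors $\bb$, for $b\in C$, form a lifting of $\pi_F(C)$. Fix a basis $I$ of $F$ and a set $J\subseteq D$ such that $|J|=\rk J$ and
\begin{equation*}
\spn{D}=\spn{F\cup C}\oplus\spn{J}.
\end{equation*}
Let $\wb_0$ be the component of $\wb$ in $\spn{F\cup C}$, and let $\wb'$ be its class modulo $\spn{F}$.

Every basis of $\pi_F(C)$ has the form $\pi_F(S)$ with $S\subseteq C$, and then $T:=I\cup S\cup J$ is a basis of $D$. Since $\spn{I\cup S}=\spn{F\cup C}$, we have
\begin{equation*}
\wb_0=\sum_{b\in I\cup S}x_{T,b}(\wb)\,\bb.
\end{equation*}
Hence the coordinates of $\wb'$ in the basis $\pi_F(S)$ are the numbers $x_{T,b}(\wb)$ with $b\in S$. They have positive real part by assumption.
\end{proof}

\begin{lem}
\label{R15}
Let $B$ be positive. Then every subset of $B$ is positive, and $\pi_F(B\setminus F)$ is positive for every flat $F$ of $B$.
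\end{lem}
\begin{proof}
By (\ref{E1}), the assumption of Lemma \ref{R14} holds with $D=B$ for all $F$ and $C$. The first claim is the case $F=\emptyset$, and the second one is the case $C=B\setminus F$.
\end{proof}

For Theorems \ref{R7} and \ref{R9}, only the case $F=\emptyset$ of the next lemma is needed.

\begin{lem}
\label{R16}
Let $A\subseteq\Pro(V)$ be finite and let $G$ be a flat of $A$ with $\emptyset\neq G\neq A$. There is a flat $D$ of $A$ which satisfies $\spn{A}=\spn{G}\oplus\spn{D}$ and has the following property. Let $F$ be a flat of $D$ and let $C\subseteq D\setminus F$. If for each $b\in C$ there is a point
\begin{equation}
\label{E2}
q_b\in\Fl_A(G\cup F\cup\{b\})\setminus\big(\Fl_A(G\cup F)\cup D\big),
\end{equation}
then $\pi_F(C)$ is positive.
\end{lem}
\begin{proof}
We may assume that $V=\spn{A}$. First we construct $D$. There are finitely many subspaces of the form $\spn{S}\cap\spn{G}$ with $S\subseteq A$. Fix a linear map $\rho:\spn{G}\rightarrow\Com$ which does not vanish identically on any of the nonzero ones. Set
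\begin{equation*}
\Tc:=\{T\subseteq A:\;|T|=\rk T\text{ and }V=\spn{G}\oplus\spn{T}\}.
\end{equation*}
For $T\in\Tc$, let $\varphi_T:V\rightarrow\Com$ be the linear map which equals $\rho$ on $\spn{G}$ and vanishes on $\spn{T}$. The set $\Phi:=\{\varphi_T:\;T\in\Tc\}$ is finite and nonempty. The real part of the difference of two distinct elements of $\Phi$ is a nonzero real linear function on $V$. Therefore we can fix $\vb\in V$ at which the elements of $\Phi$ take values with pairwise distinct real parts. Let $\varphi\in\Phi$ be the element for which $\re\varphi(\vb)$ is smallest, and define
\begin{equation*}
D:=\{a\in A:\;a\subseteq\ker\varphi\}.
\end{equation*}
This is a flat of $A$. The map $\rho$ vanishes on $\spn{D}\cap\spn{G}$, so this subspace is zero by the choice of $\rho$. Since $D$ contains a member of $\Tc$, we get $V=\spn{G}\oplus\spn{D}$.

Write $\vb=\vb_0+\wb$ with $\vb_0\in\spn{G}$ and $\wb\in\spn{D}$. All the elements of $\Phi$ agree at $\vb_0$, and $\varphi(\wb)=0$. Thus the choice of $\varphi$ gives
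\begin{equation}
\label{E3}
\re\varphi'(\wb)=\re\varphi'(\vb)-\re\varphi(\vb)>0\qquad\text{for all }\varphi'\in\Phi\setminus\{\varphi\}.
\end{equation}

Now let $F$ and $C$ be as in the statement. We choose a lifting of $D$. For $b\in C$, take a nonzero vector $\qb\in q_b$. By (\ref{E2}), we can write
\begin{equation}
\label{E4}
\qb=\bb+\fb-\gb\qquad\text{with }\bb\in b\setminus\{0\},\quad\fb\in\spn{F},\quad\gb\in\spn{G}.
\end{equation}
Since $q_b\notin D$, we have $\rho(\gb)=-\varphi(\qb)\neq 0$. Multiplying (\ref{E4}) by a scalar, we arrange that
\begin{equation}
\label{E5}
\rho(\gb)=1.
\end{equation}
We lift $b$ to the resulting vector $\bb$. The points of $D\setminus C$ are lifted arbitrarily.

Let $T$ be a basis of $D$ containing a basis of $F$, and let $b\in T\cap C$. As $b\notin F$, we have $\spn{F}\subseteq\spn{T\setminus\{b\}}$. Hence (\ref{E4}) shows that
\begin{equation*}
T':=(T\setminus\{b\})\cup\{q_b\}
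\end{equation*}
belongs to $\Tc$. The map $\varphi_{T'}$ vanishes at $\qb$ and at $\fb$, so (\ref{E4}) and (\ref{E5}) give $\varphi_{T'}(\bb)=1$. In particular, $\varphi_{T'}\neq\varphi$. Since $\varphi_{T'}$ vanishes on $\spn{T\setminus\{b\}}$, we also obtain
\begin{equation*}
x_{T,b}(\wb)=\varphi_{T'}(\wb).
\end{equation*}
This number has positive real part by (\ref{E3}). Lemma \ref{R14} now implies that $\pi_F(C)$ is positive.
\end{proof}

\section{From flats to lines}
Here we prove that Theorems \ref{R1} and \ref{R2} hold for positive sets. The first two lemmas concern the plane.

\begin{lem}
\label{R17}
Let $B$ be a positive set of rank $3$ with $|B|\geq 4$, and let $\Lc$ be a family of lines of $B$ with exactly three points each. If some point of $B$ belongs to at most one member of $\Lc$, then $|\Lc|\leq|B|-3$.
\end{lem}
\begin{proof}
Fix a lifting of $B$ and a vector $\wb$ satisfying (\ref{E1}). Any two distinct points of $B$ extend to a basis, and the third coordinate of $\wb$ in this basis is nonzero. Thus $\wb$ does not lie in the span of two points of $B$. It follows that the projection
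\begin{equation*}
\pi:B\longrightarrow\Pro(\spn{B}/\Com\wb)
\end{equation*}
is well defined and injective. Its target is a complex projective line. We will apply Lemma \ref{R13} to the set $\pi(B)$ and the triples $\pi(L)$ with $L\in\Lc$. Only condition ii) of that lemma needs a proof.

Let $L=\{a_1,a_2,a_3\}\in\Lc$. There are nonzero scalars $\lambda_1,\lambda_2,\lambda_3$ such that the vectors $\ub_i:=\lambda_i\ab_i$ satisfy $\ub_1+\ub_2+\ub_3=0$. Define
\begin{equation*}
Z:=\left\{(z_1,z_2,z_3)\in\Com^3:\;\re\big(\lambda_i(z_i-z_j)\big)>0\text{ for all }i\neq j\right\}.
\end{equation*}
The three entries of an element of $Z$ are distinct. They do not lie on a real affine line of $\Com$: if $z_i$ were between $z_j$ and $z_l$, then $z_i-z_j$ would be a negative real multiple of $z_i-z_l$, and two of the defining inequalities would contradict each other. Hence
\begin{equation*}
\kappa(z_1,z_2,z_3):=\frac{z_1-z_3}{z_2-z_3}
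\end{equation*}
is a continuous function on $Z$ which takes no real value. The set $Z$ is convex, so
\begin{equation}
\label{E6}
\im\kappa\text{ is nonzero and has constant sign on }Z.
\end{equation}

Take $b\in B\setminus L$. Since $L$ is a flat of $B$, we can write
\begin{equation}
\label{E7}
\wb=z_1\ub_1+z_2\ub_2+z_3\ub_3+c\,\bb,
\end{equation}
and $c\neq 0$ because $\wb\notin\spn{L}$. For each $j\in\{1,2,3\}$, subtracting $z_j(\ub_1+\ub_2+\ub_3)$ gives
\begin{equation*}
\wb=\sum_{i\neq j}\lambda_i(z_i-z_j)\,\ab_i+c\,\bb.
\end{equation*}
This is the expansion of $\wb$ in the basis $(L\setminus\{a_j\})\cup\{b\}$. Therefore $(z_1,z_2,z_3)\in Z$ by (\ref{E1}).

The classes of $\ub_1$ and $\ub_2$ form a basis of $\spn{B}/\Com\wb$. Give the point generated by the class of $\alpha\ub_1+\beta\ub_2$ the coordinate $\alpha/\beta$. Then $\pi(a_1),\pi(a_2),\pi(a_3)$ have coordinates $\infty,0,1$, so the circle through $\pi(L)$ is $\Real\cup\{\infty\}$. By (\ref{E7}),
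\begin{equation*}
-c\,\bb\equiv(z_1-z_3)\ub_1+(z_2-z_3)\ub_2\pmod{\Com\wb},
\end{equation*}
so $\pi(b)$ has coordinate $\kappa(z_1,z_2,z_3)$. The set $Z$ does not depend on $b$. Hence (\ref{E6}) shows that $\pi(B\setminus L)$ lies in one of the two open half-planes bounded by $\Real$, as required.
\end{proof}

\begin{lem}
\label{R18}
Let $B$ be a positive set of rank $3$. Then at most one point of $B$ lies on no ordinary line of $B$.
\end{lem}
\begin{proof}
Suppose that two distinct points $a,a'\in B$ lie on no ordinary line. Set $N:=\Fl_B(\{a,a'\})$ and fix a third point $p\in N$.

We define a bipartite graph. The vertices on one side are the lines of $B$ through $a$ other than $N$, and the vertices on the other side are the lines of $B$ through $a'$ other than $N$. Each $b\in B\setminus N$ is an edge, joining $\Fl_B(\{a,b\})$ to $\Fl_B(\{a',b\})$. The graph is nonempty because $\rk B=3$. It has no multiple edges, because two distinct lines share at most one point. Every vertex has degree at least $2$, since it is a line with at least three points, only one of which is in $N$.

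Hence the graph contains a cycle. Let $b_1,b_2,\ldots,b_{2m}$ be its consecutive edges, where $m\geq 2$ and the indices are taken modulo $2m$. We number them so that the triples
\begin{equation}
\label{E8}
\{a,a',p\},\qquad\{a,b_{2i-1},b_{2i}\},\qquad\{a',b_{2i},b_{2i+1}\}\qquad(1\leq i\leq m)
\end{equation}
are collinear. The set $B':=\{a,a',p,b_1,\ldots,b_{2m}\}$ has rank $3$, and it is positive by Lemma \ref{R15}. Each vertex of the cycle meets exactly two of its edges, so the $2m+1$ triples in (\ref{E8}) are lines of $B'$. Only one of them contains $p$. Lemma \ref{R17} gives
\begin{equation*}
2m+1\leq|B'|-3=2m,
\end{equation*}
which is impossible.
\end{proof}

We now pass to higher rank by choosing a suitable center of hyperprojection.

\begin{lem}
\label{R19}
Let $k\geq 2$ and let $B$ be a positive set with $\rk B\geq k+1$. Then $\Oc_k(B)\neq\emptyset$.
\end{lem}
\begin{proof}
By Remark \ref{R11}.i and Lemma \ref{R15}, we may assume that $\rk B=k+1$. Among all pairs of flats $G\subseteq H$ of $B$ with $\rk G=k-1$ and $\rk H=k$, choose one for which $|H\setminus G|$ is smallest. If $|H\setminus G|=1$, then $H\in\Oc_k(B)$. Suppose instead that $H\setminus G$ contains two distinct points $a$ and $a'$.

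The space $\spn{G}$ has codimension one in $\spn{H}$, so there is a nonzero vector
\begin{equation*}
\gb\in\spn{\{a,a'\}}\cap\spn{G}.
\end{equation*}
Take a basis of $G$ and delete from it a point at which $\gb$ has a nonzero coordinate. The remaining points span a flat $F\subseteq G$ of rank $k-2$ with $\gb\notin\spn{F}$. Since $a,a'\notin G$, we have
\begin{equation}
\label{E9}
\spn{F\cup\{a\}}\cap\spn{G}=\spn{F\cup\{a'\}}\cap\spn{G}=\spn{F}.
\end{equation}
If $a'$ lay in $\spn{F\cup\{a\}}$, then so would $\gb$, contradicting (\ref{E9}). Thus
\begin{equation}
\label{E10}
\pi_F(a)\neq\pi_F(a').
\end{equation}

The set $\pi_F(B\setminus F)$ has rank $3$, and it is positive by Lemma \ref{R15}. By Lemma \ref{R18}, one of the two points in (\ref{E10}) lies on an ordinary line of this set. By symmetry, we may assume that this line is $\{\pi_F(a),c\}$. Let $G'\subseteq H'$ be the flats of $B$ which correspond to $\{c\}$ and $\{\pi_F(a),c\}$ in Remark \ref{R12}.ii. They have ranks $k-1$ and $k$, and
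\begin{equation*}
H'\setminus G'=\Fl_B(F\cup\{a\})\setminus F.
\end{equation*}
This set is contained in $H$. It is disjoint from $G$ by (\ref{E9}), and it does not contain $a'$ by (\ref{E10}). Hence $|H'\setminus G'|<|H\setminus G|$, contrary to the choice of $G$ and $H$.
\end{proof}

The last lemma follows from Lemma \ref{R19} by the induction of Bonnice and Edelstein.

\begin{lem}
\label{R20}
Let $k\geq 1$ and let $B$ be a positive set with $\rk B\geq 2(k-1)+1$. Then $\Ec_k(B)\neq\emptyset$.
\end{lem}
\begin{proof}
For $k=1$, any singleton works. Let $k\geq 2$. By Lemma \ref{R19}, the set $B$ has an ordinary flat $G\cup\{a\}$ of rank $2(k-1)$, where $G$ is a flat of rank $2(k-2)+1$. The set $G$ is positive by Lemma \ref{R15}, so by induction there is $E\in\Ec_{k-1}(G)$. Parts i) and iii) of Remark \ref{R11} give $E\cup\{a\}\in\Ec_k(B)$.
\end{proof}

\section{Proofs of the main results}
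We start with the structural statement.

\begin{proof}[Proof of Theorem \ref{R9}]
Singletons are flats, so $G\neq\emptyset$. Let $D$ be the flat given by Lemma \ref{R16}, and take $b\in D$. Since $G\cup\{b\}$ is not a flat, there is a point
\begin{equation*}
q_b\in\Fl_A(G\cup\{b\})\setminus(G\cup\{b\}).
\end{equation*}
We have $\spn{G\cup\{b\}}\cap\spn{D}=b$, so $q_b\notin D$. Thus (\ref{E2}) holds with $F=\emptyset$ and $C=D$, and therefore $D$ is positive. By Lemma \ref{R15}, every $B\subseteq D$ is positive. Now i) and ii) follow from Lemmas \ref{R19} and \ref{R20}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{R7}]
Let $G$ be an elementary flat of $A$ which is maximal with respect to inclusion. If $\rk G\geq k$, then we are done by Remark \ref{R11}.ii. Assume that $\rk G\leq k-1$; in particular, $G\neq A$. A flat of the form $G\cup\{a\}$ with $a\in A\setminus G$ would be elementary, so there is no such flat. Let $D$ be as in Theorem \ref{R9}. Then
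\begin{equation*}
\rk D=\rk A-\rk G\geq 3(k-1)+1-(k-1)=2(k-1)+1.
\end{equation*}
Hence $\Ec_k(D)\neq\emptyset$ by Theorem \ref{R9}.ii, and $\Ec_k(A)\neq\emptyset$ by Remark \ref{R11}.i.
\end{proof}

Next we verify the example from \cite{GK}.

\begin{proof}[Proof of Theorem \ref{R8}]
The nine points
\begin{equation*}
[0:1:-\zeta],\qquad[-\zeta:0:1],\qquad[1:-\zeta:0]\qquad(\zeta^3=1)
\end{equation*}
form the Hesse configuration in $\Pro(\Com^3)$. It has rank $3$, and each of its lines has three points. Write $\Com^{3(k-1)}$ as a direct sum of $k-1$ copies of $\Com^3$, place a Hesse configuration in each summand, and let $A$ be their union. Then $|A|=9(k-1)$ and i) holds. A flat of rank $k$ has at least $k$ points, so it has two points in the same summand. It then contains three collinear points, and so it is not elementary. This proves ii).
\end{proof}

It remains to find an ordinary plane in rank $5$. As in \cite{GK}, we use the fact that an ordinary line of a projection from a point lifts to a plane which is the union of two lines.

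\begin{proof}[Proof of Theorem \ref{R10}]
By Remark \ref{R11}.i, we may assume that $\rk A=5$. Suppose that $\Oc_3(A)=\emptyset$. Fix $a\in A$, and let $D$ be the flat of rank $4$ given by Lemma \ref{R16} for $G=\{a\}$. Set
\begin{equation*}
U:=\{p\in D:\;\{a,p\}\in\Oc_2(A)\},\qquad K:=D\setminus U.
\end{equation*}
For each $b\in K$, the line $\Fl_A(\{a,b\})$ has a third point. This point is not in $D$, because the line meets $D$ only in $b$. Hence Lemma \ref{R16}, applied with $F=\emptyset$ and $C=K$, shows that $K$ is positive.

Let $p\in U$ and $b\in D\setminus\{p\}$. The plane $\Fl_A(\{a,p,b\})$ meets $D$ in a line and is not ordinary, so it contains a point $q_b\notin D\cup\{a\}$. This point is not in $\Fl_A(\{a,p\})=\{a,p\}$. Lemma \ref{R16}, applied with $F=\{p\}$, shows that
\begin{equation*}
D_p:=\pi_{\{p\}}(D\setminus\{p\})
\end{equation*}
is a positive set of rank $3$.

For $p\in U$, call a line $L$ of $D$ through $p$ \emph{exceptional for $p$} if the corresponding point of $D_p$ lies on no ordinary line of $D_p$. By Lemma \ref{R18}, at most one line is exceptional for $p$. Let $L$ be a line of $D$ through $p$ which is not exceptional for $p$. By Remark \ref{R12}.ii, there is another line $L'$ of $D$ through $p$ such that $L\cup L'$ is a plane. This plane is not ordinary, so Remark \ref{R11}.iv gives two facts.
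\begin{enumerate}
\item[$\bullet$] We have $|L|\geq 3$.
\item[$\bullet$] Each point of $L\setminus\{p\}$ lies on at least two ordinary lines of $D$.
\end{enumerate}
By the first fact, every ordinary line of $D$ through $p$ is exceptional for $p$. Hence each point of $U$ lies on at most one ordinary line of $D$. The second fact then gives $L\setminus\{p\}\subseteq K$. We have shown that
\begin{equation}
\label{E11}
\text{each $p\in U$ lies on at most one line $L$ of $D$ with $|L\cap K|\leq 1$.}
\end{equation}

Every point of $D$ lies on at least three lines of $D$, so (\ref{E11}) implies that every point of $U$ lies in $\spn{K}$. Thus $\rk K=4$. By Lemma \ref{R19}, the set $K$ has an ordinary plane $L_0\cup\{e\}$, where $L_0$ is a line of $K$. Set
\begin{equation*}
P:=\Fl_A(L_0\cup\{e\}).
\end{equation*}
Then $P\subseteq D$ and $P\cap K=L_0\cup\{e\}$. Since $P$ is not ordinary, it contains a point $p\neq e$ which does not lie in $\spn{L_0}$. This point is not in $K$, so $p\in U$.

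A line of $P$ through $p$ contains at most one point of $L_0$. Hence every such line other than $N:=\Fl_A(\{p,e\})$ contains at most one point of $K$. By (\ref{E11}), and because $\rk P=3$, there is exactly one line $L\neq N$ of $P$ through $p$. Therefore $P=L\cup N$, and Remark \ref{R11}.iv gives $|L|\geq 3$. As $|L\cap K|\leq 1$, there is a point $p'\in(L\setminus\{p\})\cap U$. By the same remark, $p'$ lies on two ordinary lines of $D$. Each of them contains at most one point of $K$, and this contradicts (\ref{E11}).
\end{proof}

\end{document}
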